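\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Solving Static Permutation Mastermind using Three Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Static Permutation Mastermind, a secret permutation of \(n\) colours has to be identified from its numbers of agreements with a list of permutations fixed in advance. Larcher, Martinsson and Steger proved that a list of length \(O(n \log n)\) suffices, which is optimal. We give a shorter proof, which needs only linearity of expectation and a union bound. It shows that \(\lceil 24 n \log n \rceil\) queries are enough for every \(n \ge 2\).
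\end{abstract}

\section{Introduction}
\label{sec:intro}

In the game of Mastermind, \emph{Codemaker} hides a codeword with \(n\) positions, each carrying one of \(k\) colours. \emph{Codebreaker} submits words of the same kind as queries. In the black-peg version, which we consider here, the answer to a query is the number of positions in which it agrees with the codeword. The game is \emph{adaptive} if a query may depend on earlier answers, and \emph{static} if all queries are submitted at once.

Random queries have been the main tool for the static game since Erd\H{o}s and R\'enyi~\cite{ER} used them for coin-weighing, which corresponds to \(k = 2\). Chv\'atal~\cite{Chvatal} carried the method over to more colours. For \(k = n\), Doerr, Doerr, Sp\"ohel and Thomas~\cite{DDST} showed that the static game takes \(\Theta(n \log n)\) queries, whereas Martinsson and Su~\cite{MS} showed that \(O(n)\) adaptive queries suffice.

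\emph{Permutation Mastermind} is the variant in which \(k = n\) and the codeword and all queries must be permutations. The positions of a random query are then no longer independent. For the static version, a lower bound of \(\Omega(n \log n)\) was proved by Berger, Chute and Stone~\cite{BCS} and by Glazik, J\"ager, Schiemann and Srivastav~\cite{GJSS}, who also gave a strategy with \(O(n^{1.525})\) queries. Larcher, Martinsson and Steger~\cite{LMS} closed the gap by showing that \(28 n \log n\) queries suffice for large \(n\). Theirs is the only earlier proof of an \(O(n \log n)\) bound that we know of. This note gives a simpler proof of their theorem, in the following form.

\begin{theorem}
\label{thm:main}
For every \(n \ge 2\), Static Permutation Mastermind admits a set of at most \(\lceil 24 n \log n \rceil\) queries whose answers determine the codeword.
\end{theorem}

The proof in~\cite{LMS} recovers the codeword one position at a time, using queries that miss it in all positions still unknown. To find such queries it combines two applications of inclusion--exclusion with two double counting arguments based on swapping colours. We only ask that any two codewords receive different answers to some query. For a random query, this reduces the problem to the first three moments of a number of agreements, and these can be written down directly.

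The framework of our proof is not new. Distinguishing codewords through their \emph{difference patterns} is the approach of~\cite{Chvatal} and~\cite[Theorem~13]{DDST}, and we organise the union bound by size just as in~\cite{LMS}. Showing that a random variable is often non-zero by comparing its second moment with a higher one is also a classical idea, see for instance~\cite{Berger}. Our contribution is the short computation in Lemma~\ref{lem:separate}, which replaces both the counting and the reconstruction procedure of~\cite{LMS}.

That procedure has the additional merit of running in polynomial time, which Theorem~\ref{thm:main} does not claim. Remark~\ref{rem:decoding} explains how to retain it at the cost of a larger constant. Table~\ref{tab:summary} collects the bounds for the static game, and Section~\ref{sec:proof} contains the proof.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
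 & Number of queries & Source \\
\hline
Lower bound & \(\Omega(n \log n)\) & \cite{BCS,GJSS} \\
\hline
Upper bounds & \(O(n^{1.525})\) & \cite{GJSS} \\
 & \(28 n \log n\) for large \(n\) & \cite{LMS} \\
 & \(\lceil 24 n \log n \rceil\) for \(n \ge 2\) & Theorem~\ref{thm:main}
\end{tabular}
\caption{Bounds for Static Permutation Mastermind.}
\label{tab:summary}
\end{table}

\section{Proof of the Theorem}
\label{sec:proof}

Throughout, \(n \ge 2\), logarithms are natural, and permutations act on \([n] = \{1, \dots, n\}\). We write \(\one_A\) for the indicator of an event \(A\).

A query \emph{separates} two codewords if it receives different answers from them. Our task is to separate every pair of distinct codewords. Pairs that differ in few positions are rarely separated by a random query, but they can differ in only few ways. The following lemma lets us balance these two effects.

\begin{lemma}
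\label{lem:separate}
If two permutations \(\sigma \ne \tau\) differ in exactly \(d\) positions, then a uniformly random permutation separates them with probability at least \(d/(6n)\).
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The \emph{difference pattern} of two permutations \(\sigma \ne \tau\) is the set
\[
\{ (i, \sigma(i), \tau(i)) : \sigma(i) \ne \tau(i) \} \subseteq [n]^3 .
\]
A position where \(\sigma\) and \(\tau\) agree contributes equally to both answers, so whether a given query separates them depends only on their pattern. Every pattern has a size \(d\) with \(2 \le d \le n\), and there are at most \(n^{3d}\) patterns of size \(d\).

Draw \(T = \lceil 24 n \log n \rceil\) independent uniformly random permutations as queries. By Lemma~\ref{lem:separate}, they all fail on a given pattern of size \(d\) with probability at most \(e^{-dT/(6n)} \le n^{-4d}\). Hence the probability that some pair of distinct codewords is not separated is at most
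\[
\sum_{d=2}^{n} n^{3d} \, n^{-4d} \le \frac{n-1}{n^2} < 1 .
\]
So for some choice of the queries, no two codewords produce the same list of answers.
\end{proof}

The idea behind Lemma~\ref{lem:separate} is that the difference of the two answers has second moment at least \(2d/n\), and that triple agreements are too rare for large values to account for all of it.

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
Let \(I\) be the set of the \(d\) positions where \(\sigma\) and \(\tau\) differ. For a uniformly random permutation \(\pi\), put
\[
X = |\{ i \in I : \pi(i) = \sigma(i) \}|, \qquad Y = |\{ i \in I : \pi(i) = \tau(i) \}| .
\]
Then \(\pi\) separates \(\sigma\) and \(\tau\) exactly when \(X \ne Y\).

On any \(r\) given positions, \(\pi\) agrees with \(\sigma\) with probability \((n-r)!/n!\). Counting the positions, ordered pairs and unordered triples in \(I\) on which this happens gives
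\begin{equation}
\label{eq:moments}
\E X = \frac{d}{n}, \qquad
\E[X(X-1)] = \frac{d(d-1)}{n(n-1)}, \qquad
\E \binom{X}{3} \le \frac{d}{6n} .
\end{equation}
(The last expectation is \(\frac16 \cdot \frac{d}{n} \cdot \frac{d-1}{n-1} \cdot \frac{d-2}{n-2}\) if \(d \ge 3\), and \(0\) otherwise.) The same holds for \(Y\).

The product \(XY\) counts the pairs \((i,j) \in I^2\) with \(\pi(i) = \sigma(i)\) and \(\pi(j) = \tau(j)\). This event is impossible if \(i = j\), and has probability at most \(\frac{1}{n(n-1)}\) if \(i \ne j\). Thus \(\E[XY] \le \E[X(X-1)]\), that is, \(\E[X(X-Y)] \ge \E X = d/n\). Adding the same inequality with \(X\) and \(Y\) exchanged yields
\begin{equation}
\label{eq:second}
\E[(X-Y)^2] \ge \frac{2d}{n} .
\end{equation}

Every integer \(m \ge 0\) satisfies \(m^2 \le 6 + 3\binom{m}{3}\). Indeed, the right side minus the left side is \(\frac12 (m-3)\bigl((m-1)^2 - 5\bigr)\), and the two brackets are both non-positive for \(m \le 3\) and both positive for \(m \ge 4\). Since \(|X - Y| \le \max(X,Y)\), taking \(m = \max(X,Y)\) when \(X \ne Y\) shows that we always have
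\[
(X-Y)^2 \le 6 \cdot \one_{X \ne Y} + 3\binom{X}{3} + 3\binom{Y}{3} .
\]
Taking expectations and using \eqref{eq:moments} and \eqref{eq:second}, we get \(2d/n \le 6 \Pr[X \ne Y] + d/n\), as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The following remark is not needed for it.

\begin{remark}[Efficient reconstruction]
\label{rem:decoding}
Moments also give a quick route to the key lemma of~\cite{LMS}, with \(72\) in place of \(28\), and hence to their algorithm. Let \(n \ge 3\) and let \(I\) be any set of \(d \ge 1\) positions. Let \(\sigma, \tau \colon I \to [n]\) differ everywhere, with only \(\tau\) required to be injective, and define \(X\) and \(Y\) as above.

Condition on \(\pi(i) = \sigma(i)\) for some \(i \in I\). The event \(Y = 0\) then asks a uniformly random bijection between two sets of size \(n-1\) to avoid part of a fixed bijection. At least a third of the permutations of \(n - 1 \ge 2\) points are derangements, so this has probability at least \(1/3\). Summing over \(i\) gives \(\E[X \one_{Y=0}] \ge d/(3n)\). Moreover \(\E[X^2] \le \frac{d}{n} + \frac{d(d-1)}{n(n-1)} \le \frac{2d}{n}\), so the Cauchy--Schwarz inequality gives \(\Pr[X > 0 \text{ and } Y = 0] \ge d/(18n)\). The union bound above now reads \(\sum_{d=1}^{n} n^{-d} < 1\) for \(T = \lceil 72 n \log n \rceil\). Hence some list of \(T\) queries contains, for every such \((I, \sigma, \tau)\), a query with \(X > 0\) and \(Y = 0\).

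The algorithm of~\cite{LMS} uses such a list as follows. Let \(I\) be the set of positions still unknown and let \(\tau\) be the codeword restricted to \(I\). Subtracting the known agreements from the answers reveals which queries have \(Y = 0\). At each \(i \in I\), cross out the colours that these queries use there; the true colour is never crossed out. If a wrong colour \(\sigma(i)\) survived at every \(i \in I\), no query would have \(X > 0\) and \(Y = 0\). So at some position only the true colour survives, and \(n\) such rounds reveal the codeword.
\end{remark}

\end{document}
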